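\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\vphi}{\varphi}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\wtl}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pur}{pur}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Rational toral ranks of products and powers}
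\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rational toral rank $\rk_0(X)$ of a simply connected finite complex $X$ is the largest dimension of a torus acting almost freely on a finite complex of the rational homotopy type of $X$. It is superadditive under products, and an example of Halperin shows that it is not additive. Jessup and Lupton asked whether one nevertheless has $\rk_0(X^k) = k\rk_0(X)$. In this paper we answer this question in the negative: for all $p,r \geq 1$ we construct a closed simply connected manifold $X$ with $\rk_0(X^k) = r\lfloor k/p \rfloor$ for every $k$. More generally, we prove that in any bounded range of exponents, superadditivity is the only constraint on the ranks of the products $X_1^{k_1} \times \dots \times X_n^{k_n}$. All the examples are rationally elliptic and have two-stage minimal models.
\end{abstract}

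\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

A product of spaces inherits the symmetries of its factors. It may also have symmetries which do not come from the factors, and one would like to know how many of these there can be. To make this a quantitative problem one needs a numerical measure of symmetry. A classical choice is the \textbf{toral rank}, the largest dimension of a torus which acts \textbf{almost freely}, that is, with finite isotropy groups.

The toral rank has a counterpart which depends only on rational homotopy type. For a simply connected finite complex $X$, the \textbf{rational toral rank} $\rk_0(X)$ is the maximum of the toral ranks of the simply connected finite complexes rationally equivalent to $X$. In particular, $\rk_0(X) = 0$ means that every circle action on every such complex has a fixed point. By work of Allday--Halperin~\cite{AH78} and Halperin~\cite{Hal85}, this invariant can be described in terms of deformations of the Sullivan minimal model of $X$ (see \S\ref{s:deform}).

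Since actions can be multiplied, one always has
\begin{equation}\label{e:super}
\rk_0(X \times Y) \geq \rk_0(X) + \rk_0(Y).
\end{equation}
For some classes of spaces this is an equality. For instance, when the minimal model is two-stage, has quadratic differential and is generated by finitely many odd elements, a theorem of Allday and Puppe identifies $\rk_0$ with the dimension of the centre of the homotopy Lie algebra (see~\cite[\S 2.3]{JL04}). In general, however, the inequality can be strict. Examples are given by Jessup and Lupton in~\cite[\S 3]{JL04}, among them one due to Halperin in which two different spaces of rank zero have a product of positive rank (see also~\cite[Example 7.19]{FOT08} and~\cite[Remark 1.8]{Yam10}). In the same section Jessup and Lupton ask whether additivity holds when the factors are all the same, that is, whether
$$ \rk_0(X^k) = k\rk_0(X) $$
for every $X$ and $k$. Our first result shows that it does not. The first power which has positive rank can be prescribed at will, and so can its rank.

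\begin{thm}[see Corollary~\ref{c:powers}]\label{t:powers-intro}
For all integers $p,r \geq 1$ there is a closed simply connected smooth manifold $X$ such that
$$ \rk_0(X^k) = r \left\lfloor \frac{k}{p} \right\rfloor $$
for every $k \geq 0$.
\end{thm}

Taking $p=2$ we find spaces with $\rk_0(X) = 0$ and $\rk_0(X \times X)$ arbitrarily large. One may then ask which relations between the ranks of products do hold in general. We show that there are none beyond~\eqref{e:super}.

\begin{thm}[see Corollary~\ref{c:box}]\label{t:box-intro}
Let $n,K \geq 1$ and let $f: \{0,\dots,K\}^n \lrar \NN$ be a function. The following are equivalent:
\begin{enumerate}[(1)]
\item There are closed simply connected smooth manifolds $X_1,\dots,X_n$ such that
$\rk_0(X_1^{k_1} \times \dots \times X_n^{k_n}) = f(k)$ for every $k \in \{0,\dots,K\}^n$.
\item $f(k+k') \geq f(k) + f(k')$ whenever $k$, $k'$ and $k+k'$ lie in $\{0,\dots,K\}^n$.
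\end{enumerate}
\end{thm}

\begin{rem}
The manifolds in both theorems are fibre products of complex projective bundles over products of spheres. They are rationally elliptic and their minimal models are two-stage, so they belong to the class of spaces studied in~\cite{JL04}. The theorems concern the rational toral rank: we do not claim that the torus acts on the product manifold itself.
\end{rem}

Both theorems follow from an exact formula for the rank of an arbitrary product of spaces of two kinds, which we call \textbf{locks} and \textbf{keys} (Theorem~\ref{t:main}). Each lock and each key has rank zero. A lock comes with a size and a list of required keys, and the rank of a product is the largest total size of a collection of its locks which can be opened simultaneously, using each key at most once. To open a lock we deform the relation in the model of an even sphere belonging to a key, and use it to cancel an obstruction in the model of the lock. The idea of letting one factor absorb an obstruction in another goes back to Halperin's example.

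The main difficulty is the upper bound, since a deformation of a product may mix arbitrarily many factors. We control such deformations in two steps:
\begin{enumerate}[(1)]
\item The projective bundles force a chosen list of cohomology classes to survive every deformation. We choose the list so that a product of some of these classes is the fundamental class of all the spheres in the base, apart from certain copies of $S^5$. This implies that the rank is at most the number of these $5$-spheres whose generators acquire a non-zero differential.

\item The differential of a generator of degree $5$ is cubic in the deformation parameters, so it can be studied modulo terms of order four. The other degrees are chosen so that very few terms can occur to this order, however many factors there are. The remaining classes on the list then give a problem in linear algebra, whose solution counts the keys.
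\end{enumerate}

\subsection*{Conventions and Notation}
We write $\NN$ for the set of non-negative integers and order $\NN^n$ coordinatewise. Our reference for Sullivan models is~\cite{FHT01}. The free graded commutative algebra on a graded set $Z$ is denoted by $\Lam Z$, and is taken over $\QQ$ unless stated otherwise. All sets of generators that we construct are finite and concentrated in positive degrees. For such a set the ideal generated by the odd generators is nilpotent, and the quotient by it is the polynomial ring on the even generators. The image of an element $\theta$ in this quotient is called its \textbf{pure part} and is denoted by $\pur(\theta)$. The use of pure parts to decide whether cohomology is finite dimensional is due to Halperin~\cite{Hal77}.

\section{Torus actions and deformations}
This section contains the two general facts that we need. We state the algebraic description of the rational toral rank in \S\ref{s:deform}, and prove a criterion for the existence of fixed points in \S\ref{s:fixed}.

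\subsection{Deformations of minimal models}\label{s:deform}
The Borel construction of an action of an $r$-dimensional torus is a fibration over a space whose rational cohomology is a polynomial ring on $r$ classes of degree $2$. Its algebraic counterpart is the following.

\begin{define}
Let $(\Lam W,d)$ be the minimal model of a simply connected finite complex. An \textbf{$r$-parameter deformation} of $(\Lam W,d)$ is a derivation $D$ of degree $1$ of
$$ \QQ[x_1,\dots,x_r] \otimes \Lam W, \qquad |x_j| = 2, $$
such that $D^2 = 0$, $Dx_j = 0$ for all $j$, and $D \equiv d$ modulo the ideal $(x_1,\dots,x_r)$. We say that $D$ is \textbf{finite} if its cohomology is finite dimensional.
\end{define}

Since $W$ lies in degrees $\geq 2$, the element $Dg$ involves only the $x_j$ and generators of degree less than $|g|$, for each $g \in W$. Every deformation is therefore a relative Sullivan algebra over $\QQ[x_1,\dots,x_r]$.

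\begin{thm}[{\cite{AH78}, \cite[Proposition 4.2]{Hal85}; see also \cite[\S 1]{JL04}}]\label{t:halperin}
Let $X$ be a simply connected finite complex. Then $\rk_0(X)$ is the largest $r$ for which the minimal model of $X$ admits a finite $r$-parameter deformation.
\end{thm}

\subsection{A fixed point criterion}\label{s:fixed}
If a circle acts on a closed oriented manifold and the fundamental cohomology class lifts to equivariant cohomology, then the action has a fixed point. We will use an algebraic form of this standard consequence of the localization theorem.

\begin{lem}\label{l:fixed}
Let $E$ be a free graded commutative $\CC$-algebra on finitely many generators of positive degree, with a differential $d$ such that $H^{>q}(E,d) = 0$. Let $\delta$ be an odd, not necessarily homogeneous, derivation of $E$ such that $\delta^2 = 0$ and $(\delta - d)(E^m) \subseteq E^{<m}$ for all $m$. Suppose that there is a $\delta$-cocycle
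$$ \wtl{\omega} = \omega + (\text{terms of degree} < q), $$
where $\omega \in E^q$ represents a non-zero class in $H^q(E,d)$. Then the polynomials $\pur(\delta g)$, for $g$ an odd generator, have a common zero.
\end{lem}
\begin{proof}
As $\delta$ is odd, we may assume that all the terms of $\wtl{\omega}$ have the parity of $q$. We first show that $\wtl{\omega}$ is not a $\delta$-boundary. Otherwise write $\wtl{\omega} = \delta\beta$, where $\beta$ has the parity of $q-1$ and the degree $m$ of its highest component $\beta_m$ is as small as possible. Then $m \geq q-1$. If $m = q-1$ then $\omega = d\beta_m$, which is impossible. Hence $m \geq q+1$ and $d\beta_m = 0$, so that $\beta_m = d\gamma$ for some $\gamma \in E^{m-1}$. Replacing $\beta$ by $\beta - \delta\gamma$ now contradicts the minimality of $m$.

Suppose that the polynomials $\pur(\delta g)$ have no common zero. By the Nullstellensatz there are polynomials $F_g$ in the even generators with $\sum_g F_g \pur(\delta g) = 1$. Put $\theta = \sum_g F_g\, g$. The even cocycle $\delta\theta$ has pure part $1$ and is therefore invertible, and its inverse is again a cocycle. Then $\wtl{\omega} = \delta\big(\theta\,(\delta\theta)^{-1}\,\wtl{\omega}\big)$, a contradiction.
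\end{proof}

\section{Locks and keys}
We now construct the manifolds from which all our examples are built. A general source of two-stage manifolds is described in \S\ref{s:bundles}. We fix the dimensions of the spheres in \S\ref{s:degrees} and define locks and keys in \S\ref{s:cons}.

\subsection{Projective bundles over products of spheres}\label{s:bundles}
Let $P$ be a finite product of spheres of dimensions $\geq 2$. Its minimal model $(\Lam Z,d)$ has one closed generator for each sphere and, for each closed generator $e$ of even degree, a further generator $w$ with $dw = e^2$. Fix an even integer $N \geq 4$.

\begin{cons}\label{c:bundle}
Let $\Om \in \Lam Z$ be a product of at least two distinct closed generators, of total degree $N$. Projecting to the corresponding spheres and collapsing to the top cell gives a map $P \lrar S^N$, which pulls the fundamental class back to $\pm[\Om]$. By Bott periodicity there is a complex vector bundle of rank $N/2$ on $S^N$ with non-zero top Chern class. Let $P_\Om \lrar P$ be the pullback of its projectivization along a smooth representative of this map. Given a finite list of such monomials $\Om$, the \textbf{associated manifold} is the fibre product of the bundles $P_\Om$ over $P$.
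\end{cons}

The associated manifold is closed, smooth and simply connected. By the projective bundle formula and the description of models of pullbacks (\cite[\S 15]{FHT01}), its minimal model is obtained from $\Lam Z$ by adjoining, for each $\Om$ on the list, generators $s_\Om$ and $v_\Om$ with
\begin{equation}\label{e:model}
|s_\Om| = 2, \qquad |v_\Om| = N-1, \qquad ds_\Om = 0, \qquad dv_\Om = s_\Om^{N/2} + \kappa_\Om\,\Om,
\end{equation}
where $\kappa_\Om$ is a non-zero rational number. This model is finitely generated and two-stage.

\subsection{The choice of degrees}\label{s:degrees}
From now on we fix an integer $n \geq 1$, a finite set $S \subseteq \NN^n \setminus \{0\}$, and an integer $r_\lam \geq 1$ for each $\lam = (\lam_1,\dots,\lam_n) \in S$. There will be $n$ types of keys, and for each $\lam \in S$ a lock of size $r_\lam$ which requires $\lam_i$ keys of type $i$.

\begin{notn}
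For each $\lam \in S$ choose a finite set $\Pi_\lam$ of \textbf{pins}, these sets being pairwise disjoint. Give each pin $\pi$ a \textbf{type} $\tau(\pi) \in \{1,\dots,n\}$, in such a way that $\Pi_\lam$ contains exactly $\lam_i$ pins of type $i$. We put
$$ \Gamma_\lam := \Pi_\lam \times \{1,\dots,r_\lam\} \qquad\text{and}\qquad \Gamma := \coprod_{\lam \in S} \Gamma_\lam. $$
\end{notn}

Choose pairwise distinct powers of ten $\beta_0$ and $\beta_{\pi j}$, for $(\pi,j) \in \Gamma$, all at least $10^{n+1}$. Let $M \geq 1000$ be a multiple of $10$. We will use generators of the following degrees, where $1 \leq i \leq n$ and $(\pi,j) \in \Gamma$:
\begin{equation}\label{e:degrees}
\begin{aligned}
|e_i| &= M + 10^i, & |w_i| &= 2|e_i| - 1, \\
|b_{\pi j}| &= M - 1 + 10^{\tau(\pi)} + \beta_{\pi j}, \qquad & |b'_{\pi j}| &= M - 1 + 10^{\tau(\pi)} - \beta_{\pi j}, \\
|a| = |a'| &= M - 1 + \beta_0, & |z_{\pi j}| &= |a| + |a'| + |e_{\tau(\pi)}| + 1, \\
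|u_j| &= 5. & &
\end{aligned}
\end{equation}
The $e_i$ are even and all the other generators are odd. We take $M$ so large that the degrees of $e_i$, $a$, $a'$, $b_{\pi j}$ and $b'_{\pi j}$ lie strictly between $0.99M$ and $1.01M$.

It will be important that all the monomials $\Om$ have the same degree. We arrange this by means of auxiliary generators.

\begin{define}
A \textbf{filler} is a closed generator of degree $6M/5 + 1$ or $6M/5 + 3$. To \textbf{pad} a monomial $\mu$ means to introduce a non-empty set of new fillers, whose product $Y$ satisfies $|\mu Y| = N$, and to replace $\mu$ by $\mu Y$.
\end{define}

The two filler degrees are odd and coprime, so every sufficiently large integer is a sum of filler degrees. The monomials that we pad below have degrees bounded independently of $N$. We fix an even $N > 4M$ which is large enough for all of them to be padded.

\subsection{The construction}\label{s:cons}
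Locks and keys are instances of Construction~\ref{c:bundle}, so it is enough to specify the generators of $\Lam Z$ and the list of monomials.

\begin{cons}\label{c:key}
The \textbf{key} $K_i$, for $1 \leq i \leq n$, is built from generators $e_i$ and $w_i$ with $dw_i = e_i^2$, together with the fillers needed for the single monomial
\begin{enumerate}
\item[(K)] $e_i\,Y$, obtained by padding $e_i$.
\end{enumerate}
\end{cons}

\begin{cons}\label{c:lock}
The \textbf{lock} $L_\lam$, for $\lam \in S$, is built from closed odd generators
$$ u_1,\dots,u_{r_\lam}, \qquad a,\ a', \qquad b_{\pi j},\ b'_{\pi j},\ z_{\pi j} \quad \text{for } (\pi,j) \in \Gamma_\lam, $$
together with the fillers needed for the monomials below. Put
$$ h_{\pi j} := b_{\pi j}b'_{\pi j} \qquad\text{and}\qquad g_{\pi j} := \prod_{1 \leq l \leq r_\lam,\ l \neq j} b_{\pi l}. $$
The monomials are:
\begin{enumerate}
\item[(L1)] for each $(\pi,j) \in \Gamma_\lam$, the monomial $\Om_{\pi j} = u_j\,aa'\,h_{\pi j}\,g_{\pi j}\,Y_{\pi j}$ obtained by padding $u_j\,aa'\,h_{\pi j}\,g_{\pi j}$;
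\item[(L2)] the monomial obtained by padding $aa'\prod_{(\pi,j) \in \Gamma_\lam} b_{\pi j}b'_{\pi j}z_{\pi j}$;
\item[(L3)] for each filler $y$ occurring in one of the $Y_{\pi j}$, the monomial obtained by padding $y$.
\end{enumerate}
\end{cons}

We call the monomials of the forms (K), (L2) and (L3) \textbf{guards}. By rescaling first one filler in each $Y_{\pi j}$ and then one of the new fillers in each guard, we may and will assume that all the constants $\kappa_\Om$ in~\eqref{e:model} are equal to $1$.

\begin{rem}\label{r:guards}
Two features of these constructions will be used below.
\begin{enumerate}[(1)]
\item No guard involves a generator $u_j$ or $w_i$. Every other generator of $\Lam Z$ occurs in exactly one guard, and occurs there once.
\item If $l \neq j$ then $h_{\pi l}\,g_{\pi j} = 0$, since the odd generator $b_{\pi l}$ divides both factors.
\end{enumerate}
\end{rem}

\section{The toral rank of a product}
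We are now ready to compute the rank of an arbitrary product of locks and keys. The formula is stated in \S\ref{s:main}, where it is reduced to a lower bound and a counting statement. These are proved in \S\ref{s:open} and \S\ref{s:count}, and the results announced in the introduction are deduced in \S\ref{s:powers}.

Until the end of \S\ref{s:count} we fix $m \in \NN^S$ and $k \in \NN^n$, and consider the manifold
$$ X := \prod_{\lam \in S} L_\lam^{m_\lam} \times \prod_{i=1}^n K_i^{k_i}. $$
Its minimal model is the tensor product of the models of its factors. Each factor has its own \textbf{copy} of the generators of Construction~\ref{c:key} or~\ref{c:lock}; when we work inside a single factor we will not record it in the notation. We write the model as
$$ \Lam W = \Lam Z \otimes \Lam(s_\Om,v_\Om)_\Om, $$
where $\Om$ runs over the monomials of all the factors, and $\Lam Z$ is the model of the product of all the spheres.

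\subsection{The rank formula}\label{s:main}
Define
$$ R(m,k) := \max\Big\{ \sum_{\lam \in S} m'_\lam r_\lam \ \Big|\ m' \in \NN^S,\ m' \leq m,\ \sum_{\lam \in S} m'_\lam \lam \leq k \Big\}. $$

\begin{thm}\label{t:main}
We have $\rk_0(X) = R(m,k)$.
\end{thm}

We first record what the degrees alone imply about a deformation.

\begin{lem}\label{l:shape}
Let $D$ be an $r$-parameter deformation of $\Lam W$, and let $B$ be the polynomial ring on $x_1,\dots,x_r$ and the generators $s_\Om$. Then:
\begin{enumerate}[(1)]
\item $D$ vanishes on $B$ and preserves $B \otimes \Lam Z$.
\item $Du \in B$ for every generator $u$ of degree $5$.
\item For every $\Om$, the element $\wtl{\Om} := Dv_\Om - s_\Om^{N/2}$ is a $D$-cocycle of $B \otimes \Lam Z$, and $\wtl{\Om} \equiv \Om$ modulo $(x_1,\dots,x_r)$.
\end{enumerate}
\end{lem}
\begin{proof}
All odd generators have degree at least $5$. There are hence no non-zero elements of degree $1$ or $3$, and every element of degree $6$ lies in $B$. This gives $Ds_\Om = 0$ and (2). Every generator in $Z$ has degree less than $N-2$, so its differential cannot involve any $v_\Om$. This proves (1). A monomial of degree $N$ containing a generator of degree $N-1$ would have a factor of degree $1$, so $Dv_\Om \in B \otimes \Lam Z$. Claim (3) now follows from $D^2 = 0$ and $D \equiv d$.
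\end{proof}

The proof of Theorem~\ref{t:main} rests on the following two statements.

\begin{pro}\label{p:open}
Let $m' \leq m$ satisfy $\sum_\lam m'_\lam \lam \leq k$. Then $\Lam W$ admits a finite deformation with $\sum_\lam m'_\lam r_\lam$ parameters.
\end{pro}

\begin{pro}\label{p:count}
For every deformation $D$ of $\Lam W$, at most $R(m,k)$ of the generators $u$ of degree $5$ satisfy $Du \neq 0$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Propositions~\ref{p:open} and~\ref{p:count}]
Write $R = R(m,k)$. Theorem~\ref{t:halperin} and Proposition~\ref{p:open} give $\rk_0(X) \geq R$. Now let $D$ be a deformation with $r > R$ parameters. We must show that $D$ is not finite.

Let $T$ be the number of monomials $\Om$, so that $B$ is a polynomial ring on $r+T$ variables. Let $\Sigma \subseteq \CC^{r+T}$ be the common zero set of the polynomials $Du$, for $u$ a generator of degree $5$. It contains the origin, and by Proposition~\ref{p:count} it is defined by at most $R$ equations. Hence $\dim \Sigma \geq r+T-R$. Next, consider the complex affine space whose coordinates are all the even generators, namely the $x_j$, the $s_\Om$ and the copies of the $e_i$. Let $\Phi$ be the common zero set in this space of the polynomials $\pur(Dg)$, for $g \in Z$ odd.

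We claim that every $\xi \in \Sigma$ lifts to a point of $\Phi$. Evaluating the variables of $B$ at $\xi$ turns $D$ into an odd derivation $\delta$ of $\CC \otimes \Lam Z$ such that $\delta^2 = 0$ and $\delta - d$ lowers degrees. Both $d$ and $\delta$ vanish on the generators of degree $5$, so they descend to the quotient $E$ of $\CC \otimes \Lam Z$ by these generators. The algebra $(E,d)$ is the model, over $\CC$, of the product of all the remaining spheres. By Remark~\ref{r:guards}(1), the product $\omega$ of all the guards represents a non-zero class in its top cohomology group. By Lemma~\ref{l:shape}(3), the product of the corresponding elements $\wtl{\Om}$ yields a $\delta$-cocycle which is equal to $\omega$ up to terms of lower degree. Lemma~\ref{l:fixed} now provides values for the copies of the $e_i$ which complete $\xi$ to a point of $\Phi$.

It follows that $\dim \Phi \geq r+T-R$. The equations of $\Phi$ are homogeneous for positive weights, so every irreducible component of $\Phi$ contains the origin. The $T$ polynomials $\pur(Dv_\Om)$ vanish at the origin as well. By Krull's principal ideal theorem their common zero set in $\Phi$ has dimension at least $r-R > 0$, and so contains a point $\zeta \neq 0$. When all the $x_j$ vanish, the equations satisfied by $\zeta$ include $e_i^2 = 0$ and $s_\Om^{N/2} = 0$ for every copy of $e_i$ and every $\Om$. Consequently $x_j(\zeta) \neq 0$ for some $j$.

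Define an algebra map $\QQ[x_1,\dots,x_r] \otimes \Lam W \lrar \CC[t]$ by sending each odd generator to $0$ and each even generator $g$ to $g(\zeta)\,t^{|g|/2}$. It kills $Dg$ for odd $g$ by the choice of $\zeta$, and for even $g$ by parity. It therefore kills all boundaries. As it kills no power of the cocycle $x_j$, the cohomology of $D$ is infinite dimensional.
\end{proof}

\subsection{Opening the locks}\label{s:open}
The deformation required by Proposition~\ref{p:open} can be written down explicitly.

\begin{proof}[Proof of Proposition~\ref{p:open}]
For each $\lam$, select $m'_\lam$ of the factors $L_\lam$. Since $\sum_\lam m'_\lam\lam \leq k$, we can assign to each pin of each selected factor a key factor of the same type, using no key factor twice. Introduce $r_\lam$ parameters for each selected factor $L_\lam$.

We first define $D$ on $Z$. Consider one selected factor $L_\lam$, with parameters $x_1,\dots,x_{r_\lam}$. For $\pi \in \Pi_\lam$, write $e_\pi$ and $w_\pi$ for the generators $e_{\tau(\pi)}$ and $w_{\tau(\pi)}$ of the key assigned to $\pi$. Set
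\begin{equation}\label{e:open}
Du_j = x_j^3, \qquad Dz_{\pi j} = x_j\,aa'e_\pi, \qquad Dw_\pi = e_\pi^2 + \sum_{l=1}^{r_\lam} x_l\,h_{\pi l}.
\end{equation}
These formulas have the correct degrees by~\eqref{e:degrees}. Do this for every selected factor, and let $D = d$ on all other elements of $Z$. The differential of each element of $Z$ is then a polynomial in the parameters and in generators killed by $D$, so $D^2 = 0$ on $Z$.

We next extend each monomial $\Om$ to a $D$-cocycle $\wtl{\Om}$. The monomials of unselected locks, and those of the forms (K) and (L3), are products of generators killed by $D$. A monomial of the form (L2) is also a cocycle, since it contains $a$ and each $Dz_{\pi j}$ is divisible by $a$. In all these cases we take $\wtl{\Om} = \Om$. For a monomial $\Om_{\pi j}$ of a selected factor, put
$$ \gamma_{\pi j} := x_j\,aa'w_\pi - z_{\pi j}\,e_\pi. $$
The two terms involving $e_\pi^2$ in $D\gamma_{\pi j}$ cancel, and we get $D\gamma_{\pi j} = x_j\,aa'\sum_l x_l h_{\pi l}$. By Remark~\ref{r:guards}(2),
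$$ D\big(x_j\,\gamma_{\pi j}\,g_{\pi j}\,Y_{\pi j}\big) = x_j^3\,aa'\,h_{\pi j}\,g_{\pi j}\,Y_{\pi j} = D\Om_{\pi j}. $$
We may thus take $\wtl{\Om}_{\pi j} := \Om_{\pi j} - x_j\,\gamma_{\pi j}\,g_{\pi j}\,Y_{\pi j}$. Setting $Ds_\Om = 0$ and $Dv_\Om = s_\Om^{N/2} + \wtl{\Om}$ for all $\Om$ completes the definition of a deformation of $\Lam W$.

It remains to check that $D$ is finite. All even generators, including the parameters, are cocycles. The cohomology is therefore a finitely generated module over the polynomial ring that they generate, and it suffices to show that each of them is nilpotent in cohomology. The cube of each parameter is a boundary, and so is the square of the generator $e_i$ of each unassigned key. The elements $e_\pi^2$ and $s_\Om^{N/2}$ are cohomologous to $-\sum_l x_l h_{\pi l}$ and $-\wtl{\Om}$ respectively. Both of these lie in the ideal generated by the odd generators and are hence nilpotent.
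\end{proof}

\begin{example}
Suppose that the lock has size $1$ and a single pin. Dropping the indices, \eqref{e:open} reads $Du = x^3$, $Dz = x\,aa'e$ and $Dw = e^2 + x\,bb'$. The obstruction to extending $\Om = u\,aa'bb'Y$ to a cocycle is $x^3aa'bb'Y$, and the key removes it through the identity
$$ D(x^2aa'w - x\,ze) = x^3aa'bb'. $$
\end{example}

\subsection{Counting the keys}\label{s:count}
We turn to Proposition~\ref{p:count}. Fix a deformation $D$, and choose a complex point at which each of the non-zero polynomials $Du \in B$ takes a non-zero value. Substitute for each variable of $B$ its value at this point multiplied by a new variable $t$ of degree $2$. By Lemma~\ref{l:shape} we obtain a $\CC[t]$-linear derivation $\delta$ of degree $1$ of $\CC[t] \otimes \Lam Z$ with the following properties:
\begin{enumerate}[(i)]
\item $\delta \equiv d$ modulo $t$.
\item For each generator $u$ of degree $5$ we have $\delta u = c_ut^3$, where $c_u \in \CC$ is non-zero if and only if $Du \neq 0$.
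\item For each $\Om$ there is a $\delta$-cocycle of the form $\Om + t\Theta$.
\end{enumerate}

We refer to the fillers and to the copies of $a$, $a'$, $b_{\pi j}$ and $b'_{\pi j}$ as \textbf{letters}, and denote by $G$ the exterior $\CC$-algebra on all the letters. Let
$$ \vphi: \CC[t] \otimes \Lam Z \lrar \CC[t]/(t^4) \otimes G $$
be the $\CC[t]$-algebra map which fixes the letters and kills all other elements of $Z$.

\begin{notn}
For $(\pi,j) \in \Gamma$, let $H_{\pi j} \subseteq G$ be the span of all products of a copy of $b_{\pi j}$ with a copy of $b'_{\pi j}$. The two copies may belong to different factors of $X$. We put $H_\pi := \bigoplus_j H_{\pi j}$.
\end{notn}

The degrees in~\eqref{e:degrees} were chosen to make the following lemma true.

\begin{lem}\label{l:terms}
If $g$ is a letter, or a copy of $z_{\pi j}$ or of $e_i$, then $\vphi(\delta g) = 0$. If $w$ is a copy of $w_i$ then $\vphi(\delta w) = t\,\eta_w$ for some $\eta_w \in \bigoplus_{\tau(\pi) = i} H_\pi$.
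\end{lem}
\begin{proof}
Let $g \in Z$ have degree greater than $5$. Since $\vphi(dg) = 0$, the element $\vphi(\delta g)$ is a linear combination of terms $t^\nu\mu$, where $1 \leq \nu \leq 3$ and $\mu$ is a product of letters with
$$ |\mu| = |g| + 1 - 2\nu. $$
In particular $|g| - 5 \leq |\mu| < |g|$, and $\mu \neq 1$. Every letter has odd degree, lying between $0.99M$ and $1.21M$.

If $g$ is odd then $\mu$ consists of an even number of letters, so either $1.98M < |\mu| < 2.42M$ or $|\mu| > 3.96M$. This is impossible when $g$ is a letter. It is also impossible when $g$ is a copy of $z_{\pi j}$, whose degree lies between $2.97M$ and $3.04M$.

If $g$ is a copy of $e_i$ then $|\mu| < 1.01M$, so $\mu$ is a single letter which is not a filler. By~\eqref{e:degrees} the degree of such a letter differs from $|e_i|$ by at least $10^{n+1} - 10^n - 1 > 5$. Again no term can occur.

Finally, let $g$ be a copy of $w_i$. Then $|\mu| = 2M + 2 \cdot 10^i - 2\nu < 2.02M$, so $\mu$ is a product of two letters, neither of which is a filler. By~\eqref{e:degrees} their degrees have the form $M - 1 + \alpha + \sigma$ and $M - 1 + \alpha' + \sigma'$, where $\alpha,\alpha' \in \{0,10,10^2,\dots,10^n\}$ and each of $\sigma,\sigma'$ is $\beta_0$ or one of the numbers $\pm\beta_{\pi j}$. Reducing modulo $10$ gives $\nu = 1$, and so
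$$ \sigma + \sigma' = 2 \cdot 10^i - \alpha - \alpha'. $$
The left hand side is divisible by $10^{n+1}$, while the right hand side has absolute value at most $2 \cdot 10^n$. Both sides therefore vanish. From $\sigma + \sigma' = 0$ we see that the two letters are copies of $b_{\pi j}$ and $b'_{\pi j}$ for one and the same $(\pi,j)$. Then $\alpha = \alpha' = 10^{\tau(\pi)}$, and hence $\tau(\pi) = i$.
\end{proof}

Let $V_i \subseteq G$ be the span of the elements $\eta_w$, where $w$ runs over the $k_i$ copies of $w_i$, and put $V := \bigoplus_i V_i$. By Lemma~\ref{l:terms},
\begin{equation}\label{e:V}
\dim V_i \leq k_i \qquad\text{and}\qquad V_i = V \cap \bigoplus_{\tau(\pi) = i} H_\pi.
\end{equation}

\begin{lem}\label{l:pin}
Consider a factor $L_\lam$ of $X$ and an index $j$ such that $Du_j \neq 0$ in this factor. Then for every $\pi \in \Pi_\lam$ there is an element of $V \cap H_\pi$ whose component in $H_{\pi j}$ is the monomial $h_{\pi j}$ of this factor.
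\end{lem}
\begin{proof}
Throughout the proof, $\Om_{\pi j}$ and its constituents are those of the given factor. Choose a $\delta$-cocycle $\Om_{\pi j} + t\Theta$. By the Leibniz rule, property (ii) and Lemma~\ref{l:terms}, the element $\vphi(\delta\Theta)$ lies in the ideal generated by $t^3$ and $V$, while
$$ \vphi(\delta\Om_{\pi j}) = c_{u_j}t^3\,aa'\,h_{\pi j}\,g_{\pi j}\,Y_{\pi j}. $$
Take the coefficient of $t^3$ in the equation $\vphi(\delta\Om_{\pi j}) + t\vphi(\delta\Theta) = 0$. Since $c_{u_j} \neq 0$, we find that $aa'h_{\pi j}g_{\pi j}Y_{\pi j}$ lies in the ideal of $G$ generated by $V$. Now $V$ is contained in the subalgebra $G' \subseteq G$ generated by the copies of the generators $b_{\pi' j'}$ and $b'_{\pi' j'}$, for $(\pi',j') \in \Gamma$. Taking the coefficient of $aa'Y_{\pi j}$, we conclude that $h_{\pi j}g_{\pi j} \in V \cdot G'$.

Let $\epsilon_{\pi' j'}$ denote the standard basis vectors of $\ZZ^\Gamma$. Grade $G'$ by $\ZZ^\Gamma \oplus \ZZ$, placing the copies of $b_{\pi' j'}$ in degree $(\epsilon_{\pi' j'},0)$ and the copies of $b'_{\pi' j'}$ in degree $(-\epsilon_{\pi' j'},1)$. The subspace $V$ is concentrated in degree $(0,1)$. We can therefore write
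\begin{equation}\label{e:expand}
h_{\pi j}\,g_{\pi j} = \sum_\mu \eta^\mu\,\mu, \qquad \eta^\mu \in V,
\end{equation}
where $\mu$ runs over the monomials of the same degree as $g_{\pi j}$ in this grading. These are the products of one copy of $b_{\pi l}$ for each $l \neq j$, and $g_{\pi j}$ is one of them. Let $\eta \in V$ be the coefficient of $g_{\pi j}$. We will show that $\eta$ has the required properties.

Write $\eta^\mu_{\pi' j'}$ for the component of $\eta^\mu$ in $H_{\pi' j'}$. Each monomial in~\eqref{e:expand} contains exactly one primed letter. Sorting the monomials by the index $(\pi',j')$ of that letter, we obtain
$$ \sum_\mu \eta^\mu_{\pi' j'}\,\mu = \begin{cases} h_{\pi j}\,g_{\pi j} & \text{if } (\pi',j') = (\pi,j), \\ 0 & \text{otherwise.} \end{cases} $$
If $\pi' \neq \pi$, or if $(\pi',j') = (\pi,j)$, then the letters occurring in $H_{\pi' j'}$ are different from those occurring in the monomials $\mu$. In these cases we may compare the coefficients of $g_{\pi j}$. This shows that the component of $\eta$ in $H_{\pi' j'}$ vanishes for $\pi' \neq \pi$, and that its component in $H_{\pi j}$ is $h_{\pi j}$.
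\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
For $\lam \in S$ and $1 \leq j \leq r_\lam$, let $m_{\lam j}$ be the number of factors $L_\lam$ in which $Du_j \neq 0$. Put $m'_\lam := \max_j m_{\lam j}$, so that $m' \leq m$. The monomials $h_{\pi j}$ of different factors are linearly independent. Lemma~\ref{l:pin} therefore shows that $\dim(V \cap H_\pi) \geq m'_\lam$ for every $\pi \in \Pi_\lam$. The sum of the subspaces $H_\pi$ is direct, so~\eqref{e:V} gives
$$ k_i \geq \dim V_i \geq \sum_{\tau(\pi) = i} \dim(V \cap H_\pi) \geq \sum_{\lam \in S} m'_\lam\lam_i $$
for every $i$. The number of generators $u$ of degree $5$ with $Du \neq 0$ is then
$$ \sum_{\lam,j} m_{\lam j} \leq \sum_{\lam} m'_\lam r_\lam \leq R(m,k), $$
as claimed.
\end{proof}

\subsection{Powers and superadditive functions}\label{s:powers}
To obtain the spaces described in the introduction, we multiply each key by one lock of every kind. For $1 \leq i \leq n$ put
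$$ X_i := K_i \times \prod_{\lam \in S} L_\lam. $$

\begin{cor}\label{c:knapsack}
For every $k \in \NN^n$ we have
$$ \rk_0(X_1^{k_1} \times \dots \times X_n^{k_n}) = \max\Big\{ \sum_{\lam \in S} m'_\lam r_\lam \ \Big|\ m' \in \NN^S,\ \sum_{\lam \in S} m'_\lam\lam \leq k \Big\}. $$
\end{cor}
\begin{proof}
Apply Theorem~\ref{t:main} with $m_\lam = k_1 + \dots + k_n$ for all $\lam$. As every $\lam \in S$ is non-zero, the inequality $\sum_\lam m'_\lam\lam \leq k$ already implies $m' \leq m$.
\end{proof}

\begin{cor}\label{c:powers}
For all $p,r \geq 1$ there is a closed simply connected smooth manifold $X$ with $\rk_0(X^k) = r\lfloor k/p \rfloor$ for every $k \geq 0$.
\end{cor}
\begin{proof}
Take $n = 1$, $S = \{p\}$ and $r_p = r$ in Corollary~\ref{c:knapsack}.
\end{proof}

\begin{cor}\label{c:box}
A function $f: \{0,\dots,K\}^n \lrar \NN$ has the form $k \mapsto \rk_0(X_1^{k_1} \times \dots \times X_n^{k_n})$, for some closed simply connected smooth manifolds $X_1,\dots,X_n$, if and only if $f(k+k') \geq f(k) + f(k')$ whenever both sides are defined.
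\end{cor}
\begin{proof}
The condition is necessary by~\eqref{e:super}. Conversely, suppose that it holds. Then $f(0) = 0$, and $f$ is non-decreasing since it takes non-negative values. Apply Corollary~\ref{c:knapsack} with $S = \{\lam \mid f(\lam) > 0\}$ and $r_\lam = f(\lam)$, and let $k \in \{0,\dots,K\}^n$. Whenever $\sum_\lam m'_\lam\lam \leq k$ we have
$$ \sum_\lam m'_\lam f(\lam) \leq f\Big(\sum_\lam m'_\lam\lam\Big) \leq f(k), $$
so the rank of $X_1^{k_1} \times \dots \times X_n^{k_n}$ is at most $f(k)$. If $f(k) = 0$ there is nothing more to prove. Otherwise $k \in S$, and the value $f(k)$ is attained by taking $m'_k = 1$ and $m'_\lam = 0$ for $\lam \neq k$.
\end{proof}

\end{document}
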